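\documentclass[amsmath,amssymb,11pt,prd,onecolumn,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\title{Expansion Histories in Conformally Invariant Teleparallel Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Friedmann--Robertson--Walker (FRW) metrics solve two
conformally invariant teleparallel models of Maluf and Faria, for every spatial
curvature and with no symmetry imposed on the tetrad. The vacuum solution
previously proposed for $\mathcal L=e\tau^2$ is Minkowski space in another
conformal gauge. We construct vacuum solutions with $\tau\neq0$ whose
gauge-invariant metric is exactly that of $\Lambda$CDM. In the flat case they can
cover the whole causal past of an observer, but not the whole of space. In the
open case they cover the whole of space while $0<\tau a^2<32/3$, and this bound
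is sharp. The same constructions give any other expansion history. For the
scalar-torsion model with quartic potential and a perfect fluid we find the
general Friedmann law on complete flat and closed slices, and an exact bounce.
On open slices the law is only a differential inequality. It follows that,
unless the model is equivalent to general relativity, initial data need not
determine the Hubble parameter. This also applies to Type 3 New General
Relativity.

\medskip
\textbf{Keywords:} Teleparallel gravity; Conformal invariance; Exact solutions.
\end{abstract}
\maketitle

\section{Introduction}

Teleparallel gravity describes the gravitational field by a tetrad and its
torsion. One teleparallel Lagrangian is equivalent to general relativity (GR).
The others generally distinguish between tetrads with the same metric
\cite{review}. To decide whether a metric is a solution, one must therefore
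examine all of its tetrads.

Torsion also allows conformal invariance with second order field equations.
Maluf and Faria \cite{MF} constructed a pure tetrad model $\mathcal L=e\tau^2$
and a scalar-torsion model with one coupling $k'$. Momeni and Myrzakulov
\cite{MM} studied the flat cosmology of both with a diagonal tetrad. They
reported a vacuum solution of the first model close to $\Lambda$CDM at small
redshift, and an approximate solution of the second. Numerical solutions with a
scalar field were given in Ref.~\cite{SSU}, and related conformal models were
studied in Ref.~\cite{BOS}.

In a suitable gauge the scalar-torsion model with $k'\neq0,6$ is Type 3 New
General Relativity, whose cosmological perturbations are under active discussion
\cite{TBB,Gol,Mishra}. Golovnev, Semenova and Vandeev \cite{GSV} showed that the
diagonal flat tetrad gives the Friedmann equations with a rescaled Newton
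constant. At one special coupling it gives an arbitrary scale factor in vacuum.
Hohmann \cite{Hoh} classified the teleparallel geometries with full FRW symmetry.

Here we ask which expansion histories occur when only the metric is required to
have this symmetry. We give a necessary and sufficient local condition
(Theorem~\ref{local}) and its counterpart on complete spatial slices
(Theorem~\ref{global}). These yield exact $\Lambda$CDM solutions of the pure
tetrad model in vacuum (Theorem~\ref{pure}) and a failure of unique evolution
in the scalar-torsion model (Theorem~\ref{nonunique}).

Nonunique evolution is known in other teleparallel theories. Kopczy\'nski
\cite{Kop} found it for the torsion in the one-parameter model. Ong et al.\
\cite{OINC} found it in $f(T)$ gravity by applying a time-dependent boost to an
FRW tetrad, a device that we also use. Izumi, Gu and Ong \cite{IGO} showed that
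it reaches the anisotropy of a Bianchi~I metric. In our solutions the metric
stays exactly FRW, and its gauge-invariant scale factor is undetermined.

Notation: the signature is $(-+++)$, the spin connection is zero,
$e=|\det e^a{}_\mu|$,
$T^a{}_{\mu\nu}=\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu$ and
$T_a=T^b{}_{ba}$. The symbols $\nabla$, $R$ and $G_{\mu\nu}$ refer to the
Levi-Civita connection. We often suppress one Lorentz index and write the product
in $\mathbb R^{1,3}$ as a dot, so that $\ee=\ee_\mu dx^\mu$ and
$g_{\mu\nu}=\ee_\mu\cdot\ee_\nu$. All fields are real and smooth.

The paper is arranged as follows. Section~\ref{s2} reduces both models to one
field equation, which Sec.~\ref{s3} solves for FRW metrics. Sections~\ref{s4}
and~\ref{s5} treat the two models in turn, and Sec.~\ref{s6} is a summary.

\section{The conformally invariant Lagrangians and their field equations}
\label{s2}

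Under $e^a{}_\mu\to\Omega e^a{}_\mu$ the scalar
\begin{equation}
\tau=\tfrac14T^{abc}T_{abc}+\tfrac12T^{abc}T_{bac}-\tfrac13T^aT_a
\end{equation}
becomes $\Omega^{-2}\tau$. With $\phi\to\Omega^{-1}\phi$ and
$D_\mu=\partial_\mu-\frac13T_\mu$, the following Lagrangians are invariant
\cite{MF,MM}:
\begin{align}
\mathcal L&=e\tau^2,\label{L1}\\
\mathcal L&=e\Big[-\phi^2\tau+k'D_\mu\phi D^\mu\phi-\frac{\mu}{4!}\phi^4\Big].
\label{L2}
\end{align}
To (\ref{L2}) we add matter minimally coupled to $\phi^2g_{\mu\nu}$, which
preserves the symmetry.

Define
\begin{equation}
\psi_a=-\tfrac13T_a=\tfrac13\nabla_\mu e_a{}^\mu,\qquad
M_{\mu\nu}=\partial_\mu\psi\cdot\ee_\nu,\qquad M=M^\mu{}_\mu .
\end{equation}
The vector field $\psi^\mu=\psi^ae_a{}^\mu$ satisfies
\begin{equation}
\nabla_\mu\psi^\mu=M+3\psi^2.\label{divpsi}
\end{equation}
The identity $\tau=-R+2\nabla_\mu T^\mu+\frac23T_\mu T^\mu$, which is Eq.~(27)
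of Ref.~\cite{MF}, therefore reads
\begin{equation}
\tau=-R-6\nabla_\mu\psi^\mu+6\psi^2=-R-6M-12\psi^2.\label{tau}
\end{equation}

Where $\phi\neq0$ we choose the gauge $\phi^2=1$. No equation is lost, because
conformal invariance makes the $\phi$ equation a consequence of the others. Up
to a divergence, (\ref{L2}) becomes
\begin{equation}
\mathcal L=e\,(R-2\Lambda-6\gamma\psi^2),\qquad
\gamma=1-\frac{k'}6,\qquad \Lambda=\frac{\mu}{48}.\label{L3}
\end{equation}
The case $\gamma=0$ is GR, and we assume $\gamma\neq0$ from now on.

Let $\delta e_a{}^\mu=\epsilon^{\mu\nu}e_{a\nu}$ with $\epsilon^{\mu\nu}$
arbitrary and of compact support. Then $\delta g^{\mu\nu}=2\epsilon^{(\mu\nu)}$
and $\delta e=-e\,\epsilon^\mu{}_\mu$. One integration by parts gives
\begin{equation}
\delta(e\psi^2)=\tfrac23\psi^a\partial_\mu\delta(e\,e_a{}^\mu)-\psi^2\delta e
\simeq e\,\epsilon^{\mu\nu}\big[-\tfrac23M_{\mu\nu}
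+(\tfrac23M+\psi^2)g_{\mu\nu}\big].
\end{equation}
The sixteen field equations are thus
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}
+2\gamma\,(N_{\mu\nu}-N^\lambda{}_\lambda\,g_{\mu\nu})=\Theta_{\mu\nu},\qquad
N_{\mu\nu}=M_{\mu\nu}+\tfrac12\psi^2g_{\mu\nu},\label{FE}
\end{equation}
where $\Theta_{\mu\nu}$ is the matter stress tensor in units $8\pi G=1$.

The model (\ref{L1}) reduces to the same equation. Where $\tau\neq0$, choose the
gauge in which $\tau$ is a constant, written $-4\Lambda$. In this gauge the
metric is a constant multiple of the conformal invariant $|\tau|g_{\mu\nu}$. At
such a tetrad, for every variation,
\begin{equation}
\delta(e\tau^2)=2\tau\,\delta(e\tau)-\tau^2\delta e
=8\Lambda\,\delta\big[e(-\tau-2\Lambda)\big].
\end{equation}
This gives (\ref{FE}) with $\gamma=1$ and $\Theta_{\mu\nu}=0$. Conversely, by
(\ref{tau}) the trace of that equation is $\tau=-4\Lambda$. Hence, up to
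conformal transformations, the vacuum solutions of (\ref{L1}) with $\tau\neq0$
are exactly the solutions of (\ref{FE}) with
\begin{equation}
\gamma=1,\qquad\Theta_{\mu\nu}=0,\qquad\Lambda=-\tau/4\neq0.\label{dict}
\end{equation}

\section{FRW equations for a general tetrad}\label{s3}

Consider
\begin{equation}
ds^2=-dt^2+h_{ij}dx^idx^j,\qquad h=a(t)^2\sigma,\qquad H=\dot a/a,
\end{equation}
on $I\times\Sigma_k$. Here $I$ is an interval, and $(\Sigma_k,\sigma)$ is
$\mathbb R^3$, $S^3$ or $\mathbb H^3$ with curvature $k=0,1,-1$. Matter is a
comoving perfect fluid with $\dot\rho+3H(\rho+p)=0$. We call the functions
$(a,\rho,p)$ of $t$ a \emph{history}. We assume throughout that $H$ does not
vanish on any interval.

A history determines the functions
\begin{align}
W&=\frac1\gamma\Big[\frac{\rho+\Lambda}3-(1-\gamma)H^2-\frac k{a^2}\Big],&
B&=\frac1\gamma\Big[\dot H-\frac k{a^2}+\frac{\rho+p}2\Big],\nonumber\\
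\alpha&=\tfrac12(W-H^2),& Z&=\dot H-B+3W.\label{defs}
\end{align}
The continuity equation implies
\begin{equation}
\dot\alpha=-HB,\qquad\dot W=2H(\dot H-B),\qquad\dot W+6HW=2HZ.\label{ids}
\end{equation}
The histories with $B\equiv0$ are those of GR with an arbitrary cosmological
constant, namely $\Lambda-6\gamma\alpha$.

Equation (\ref{FE}) fixes $N$ algebraically. Inserting the FRW Einstein tensor
gives $N^\mu{}_\nu=\mathrm{diag}(\alpha-B,\alpha,\alpha,\alpha)$. Write
$u=\ee_t$, a unit timelike vector of $\mathbb R^{1,3}$. For any tetrad of the
metric, the sixteen field equations are then equivalent to
\begin{equation}
\partial_i\psi=A\,\ee_i,\qquad\partial_t\psi=(A-B)\,u,\qquad
A:=\alpha-\tfrac12\psi^2.\label{sys}
\end{equation}
Taking the divergence of $\partial_t=u^ae_a$ and using $u\cdot\partial_tu=0$, we
also have the identity
\begin{equation}
u\cdot\psi=H-\tfrac13h^{ij}\,\ee_i\cdot\partial_ju.\label{kin}
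\end{equation}

\subsection{Necessary conditions}\label{nec}

\emph{The region $A\neq0$.} By (\ref{sys}), $\psi$ immerses each time slice in
$\mathbb R^{1,3}$, with induced metric $A^2h$ and unit normal $u$. The second
fundamental form is $K_{ij}=\partial_iu\cdot\partial_j\psi$. Differentiating
$\partial_i\psi\cdot\partial_j\psi$ in time gives
\begin{equation}
\partial_t(A^2h_{ij})=2(A-B)K_{ij}.
\end{equation}
So $K_{ij}$ is proportional to $h_{ij}$ wherever $A\neq B$. If $A=B$ on an open
set, then $\psi^2$ depends only on $t$ there. Hence $\psi\cdot\partial_i\psi=0$,
so $\psi=\lambda u$ and $\partial_i\psi=\lambda\,\partial_iu$ with
$\lambda\neq0$. Again $K_{ij}$ is proportional to $h_{ij}$. By continuity
$\partial_iu=\kappa\,\partial_i\psi$ throughout the region, for some function
$\kappa$. Then (\ref{kin}) gives
\begin{equation}
\kappa A+u\cdot\psi=H.\label{umb}
\end{equation}

Now fix $t$ and put $F(Y)=\alpha-\frac12Y^2$ for $Y\in\mathbb R^{1,3}$. The
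metric $F^{-2}\eta$ has constant curvature $-2\alpha$, and it induces $h$ on the
immersed slice. In this metric the slice is still umbilic. Its principal
curvature with respect to the normal $Fu$ is $F\kappa-\partial_uF$, which equals
$H$ by (\ref{umb}). The Gauss equation gives $k/a^2=-2\alpha-H^2$. Thus
\begin{equation}
A\neq0\ \text{somewhere at time }t\quad\Longrightarrow\quad W(t)=-k/a^2.
\label{N1}
\end{equation}

\emph{Open sets with $A=0$ and $B\neq0$.} Here $\partial_i\psi=0$, so
$u=-\dot\psi/B$ also has no spatial dependence. By (\ref{kin}),
$u\cdot\psi=H$. Hence $\psi^\mu\partial_\mu=-H\partial_t+V$, with $V$ tangent to
the slices. We have $\psi^2=2\alpha$ and $M=-B$, so (\ref{divpsi}) becomes
$-\dot H-3H^2+\dv_hV=-B+6\alpha$. Therefore
\begin{equation}
|V|_h^2=W,\qquad\dv_hV=Z.\label{N2}
\end{equation}

If $B\neq0$ and $W\neq-k/a^2$ at some time, then (\ref{N1}) forces $A=0$ at all
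nearby times, and (\ref{N2}) gives $W\geq0$. So every local solution satisfies,
at each time,
\begin{equation}
W\geq0\qquad\text{or}\qquad W=-k/a^2\qquad\text{or}\qquad B=0.\label{LC}
\end{equation}

\emph{Complete slices.} Suppose that the solution is defined on all of
$I\times\Sigma_k$ and that $B\neq0$ on $I$. On a time interval where $A=0$,
integrate (\ref{N2}) over a geodesic ball:
\[
|Z|\,\mathrm{Volume}\leq\sqrt W\,\mathrm{Area}.
\]
As the ball exhausts the slice, the ratio of area to volume tends to $0$ for
$k=0,1$ and to $2/a$ for $k=-1$. Hence
\begin{equation}
W\geq0,\ \ Z=0\quad(k=0,1),\qquad\qquad a^2Z^2\leq4W\quad(k=-1).\label{GC}
\end{equation}
For $k\leq0$ this covers all times with $W\neq-k/a^2$. On an interval where
$W=-k/a^2$, Eq.~(\ref{ids}) gives $Z=-2k/a^2$, and (\ref{GC}) holds again. By
continuity it holds on all of $I$.

For $k=1$, $A$ vanishes everywhere. Indeed
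$\partial_iA=-(\psi\cdot\ee_i)A$, so on a given slice $A$ vanishes either
identically or nowhere. In the second case $\psi$ would be a spacelike immersion
of $S^3$. At a maximum of the component $\psi^{(1)}$ its normal would be
spacelike, a contradiction. So (\ref{GC}) holds for $k=1$ too.

\subsection{Construction of the tetrads}

Let $\sigma^j$ be an orthonormal coframe of $\sigma$, with dual frame $s_j$. Any
tetrad of the metric has the form
\begin{equation}
\ee=u\,dt+a\sum_jE_j\,\sigma^j,\label{tet}
\end{equation}
where $(u,E_1,E_2,E_3)$ is an orthonormal basis of $\mathbb R^{1,3}$ at each
point. From the definition of $\psi$,
\begin{equation}
3\psi=-3Hu-\partial_tu+\frac{\mathcal D}a,\qquad
\mathcal D=\dv_\sigma\Big(\sum_jE_js_j\Big).\label{psi}
\end{equation}

Suppose that $w(t)$ and $\zeta(t)$ are smooth functions with
\begin{equation}
w^2=W,\qquad\dot w=H\zeta,\qquad\text{and put}\quad c=a(3w+\zeta).\label{wz}
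\end{equation}
By (\ref{ids}), $w\zeta=\dot H-B$ and $wc=aZ$. Such functions exist if $W>0$,
namely $w=\sqrt W$ and $\zeta=(\dot H-B)/w$. If $W\equiv0$ we take $w=\zeta=0$.

For any function $\nu(t)$, let an orthonormal basis $(u,n,m,l)$ depend only on
time and obey
\begin{equation}
\dot u=\zeta n+w\nu\,m,\qquad\dot n=\zeta u+H\nu\,m,\qquad
\dot m=w\nu\,u-H\nu\,n,\qquad\dot l=0.\label{ode}
\end{equation}
This linear system preserves orthonormality. Suppose the $E_j$ can be chosen so
that
\begin{equation}
\mathcal D=c\,n+aw\nu\,m.\label{target}
\end{equation}
Then (\ref{psi}) gives $\psi=-Hu+wn$. Consequently $\psi^2=2\alpha$, $A=0$,
$\partial_i\psi=0$ and
\begin{equation}
\dot\psi=(w\zeta-\dot H)\,u+(\dot w-H\zeta)\,n=-Bu.
\end{equation}
So (\ref{target}) implies all the field equations (\ref{sys}). Constructions
(i)--(iii) solve (\ref{target}), and (iv)--(vi) treat the remaining histories.

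\medskip\noindent
\emph{(i) Complete slices, $k=0,1$, $W=J^2/a^6$ with $J$ constant.} Take
$w=J/a^3$, $\zeta=-3w$ and $\nu=0$, so that $c=0$. Let $s_j$ be the Cartesian
frame of $\mathbb R^3$ or a left-invariant frame of $S^3$. These are Killing
fields and have no divergence. The choice $(E_1,E_2,E_3)=(n,m,l)$ gives
$\mathcal D=0$, as required.

\medskip\noindent
\emph{(ii) Complete slices, $k=-1$.} Suppose $w>0$ and $c=2\cos\xi$ for a smooth
function $\xi(t)$. This can be arranged if $a^2Z^2<4W$ on $I$, or if
$a^2Z^2=4W>0$ on $I$. Take $\sigma^j=(dx,e^xdy,e^xdz)$, whose dual fields have
divergences $2,0,0$. Put $\nu=2\sin\xi/(aw)$ and
\begin{equation}
\ee=u\,dt+a\big[(\cos\xi\,n+\sin\xi\,m)\,dx
+e^x(\cos\xi\,m-\sin\xi\,n)\,dy+e^x\,l\,dz\big].\label{open}
\end{equation}
Then $\mathcal D=2E_1$, which is (\ref{target}). The tetrads (i) and (ii) are
spatially homogeneous.

\medskip\noindent
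\emph{(iii) Local solutions for any $k$ and any $w,\zeta$ obeying (\ref{wz}).}
Take $\nu=0$ and $\sigma^j=(dx,f_2dy,f_3dz)$, where $(f_2,f_3)$ is $(1,1)$,
$(\cos x,\sin x)$ or $(e^x,e^x)$ for $k=0,1,-1$. Every point lies in such a
chart. For functions $q(t)$ and $\theta,\chi,\vartheta$ of $(t,x)$, put
$\varphi=qy+\vartheta$ and
\begin{align}
m_1&=\cos\varphi\,m+\sin\varphi\,l,\qquad
m_2=-\sin\varphi\,m+\cos\varphi\,l,\nonumber\\
E_1&=\sin\theta\,n+\cos\theta\,m_1,\nonumber\\
E_2&=\cos\chi\,(\cos\theta\,n-\sin\theta\,m_1)+\sin\chi\,m_2,\nonumber\\
E_3&=-\sin\chi\,(\cos\theta\,n-\sin\theta\,m_1)+\cos\chi\,m_2.\label{helix}
\end{align}
With a prime for $\partial_x$, we have
$f_2f_3\mathcal D=(f_2f_3E_1)'+f_3\partial_yE_2$. The components of
$\mathcal D=cn$ along $n,m_1,m_2$ are
\begin{equation}
(f_2f_3\sin\theta)'=cf_2f_3,\qquad qf_3\sin\chi=(f_2f_3\cos\theta)',\qquad
f_2\vartheta'=q\cos\chi\tan\theta.\label{three}
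\end{equation}
Near any $(t_0,x_0)$, the first equation gives $\theta$ with $\theta(t,x_0)=0$.
For a large constant $q$ the second gives $\chi$, and the third then gives
$\vartheta$. For $k=0$ the solution is
\begin{equation}
\sin\theta=cx,\qquad\sin\chi=-\frac cq\tan\theta,\qquad
\vartheta=q\int_0^x\cos\chi\tan\theta\,dx.\label{flat}
\end{equation}
It is smooth on the slab $c^2x^2(1+c^2/q^2)<1$.

\medskip\noindent
\emph{(iv) Local solutions with $W\equiv-k/a^2$.} Locally $g=\Omega^2\eta$ in
suitable coordinates $X^a$. Take $e^a=\Omega\,dX^a$, as in Ref.~\cite{GSV} for
$k=0$. With $\Upsilon=d\ln\Omega$ one finds $\psi_\mu=\Upsilon_\mu$ and
\[
N_{\mu\nu}=\partial_\mu\Upsilon_\nu-\Upsilon_\mu\Upsilon_\nu
+\tfrac12\eta_{\mu\nu}\eta^{\lambda\rho}\Upsilon_\lambda\Upsilon_\rho
=-\tfrac12\big(R_{\mu\nu}-\tfrac16Rg_{\mu\nu}\big).
\]
So (\ref{FE}) becomes $(1-\gamma)G_{\mu\nu}+\Lambda g_{\mu\nu}=\Theta_{\mu\nu}$.
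Its time component is $W=-k/a^2$, and the spatial components follow from the
continuity equation.

\medskip\noindent
\emph{(v) Local solutions with $B\equiv0$.} Now $\alpha$ is constant, and any
tetrad with constant $\psi$ and $\psi^2=2\alpha$ solves (\ref{sys}). If
$\alpha>0$, then $W>0$ and (iii) applies. Let $\alpha\leq0$. Write the metric as
$-dt^2+a^2dr^2+\mathcal R^2d\Omega_2^2$, with the given point at $(t_0,r_0)$ and
$\mathcal R>0$ there. For a function $\beta(t,r)$ define
\[
X_0=\cosh\beta\,\partial_t+a^{-1}\sinh\beta\,\partial_r,\qquad
X_1=\sinh\beta\,\partial_t+a^{-1}\cosh\beta\,\partial_r.
\]
With $\ell=2\partial_r\mathcal R/(a\mathcal R)$, their divergences are
\[
\dv X_0=X_1\beta+3H\cosh\beta+\ell\sinh\beta,\qquad
\dv X_1=X_0\beta+3H\sinh\beta+\ell\cosh\beta.
\]
The condition $\dv X_0=3\sqrt{-2\alpha}$ is a scalar first order equation for
which $r=r_0$ is noncharacteristic. Solve it with the data
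$\beta(t,r_0)=-\ell(t_0,r_0)(t-t_0)$. Then $\dv X_1=0$ at $(t_0,r_0)$, so
$\cos\chi=\frac12\mathcal R\dv X_1$ defines a smooth function $\chi(t,r)$
nearby.

Let $Y_i$ be the Cartesian coordinate functions on the unit two-sphere,
$\hat\nabla$ its gradient, and $\star$ the rotation by a right angle. The frame
\[
e_{(0)}=X_0,\qquad e_{(i)}=Y_iX_1+\mathcal R^{-1}
\big(\cos\chi\,\hat\nabla Y_i+\sin\chi\,{\star}\hat\nabla Y_i\big)
\]
is orthonormal. Since $\hat\nabla^2Y_i=-2Y_i$ and $\star\hat\nabla Y_i$ has no
divergence, $\dv e_{(i)}=Y_i(\dv X_1-2\cos\chi/\mathcal R)=0$. Thus
$\psi_a=(\sqrt{-2\alpha},0,0,0)$, as required.

\medskip\noindent
\emph{(vi) Complete slices, $k=0$, $B\equiv0$, $I$ compact.} Let $m,l$ be
constant, let $\Pi$ be the Lorentzian plane orthogonal to them, and define
$m_1,m_2$ as above with $\varphi=qy$. Choose $\psi_*\in\Pi$ with
$\psi_*^2=2\alpha$, and set $U=a^{-3}(U_*-3\psi_*\int a^3dt)$. For a large
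timelike constant $U_*\in\Pi$ we have $U^2=-1-b^2$ with $b(t)>0$ on $I$. Let
$U^\perp\in\Pi$ be a unit vector orthogonal to $U$. In (\ref{tet}) take
\begin{align*}
u&=U+b\,m_1,& E_1&=\frac{bU+(1+b^2)m_1}{\sqrt{1+b^2}},\\
E_2&=\cos\chi\,U^\perp+\sin\chi\,m_2,& E_3&=-\sin\chi\,U^\perp+\cos\chi\,m_2,
\end{align*}
with $\chi=\chi(t)$. Equation (\ref{psi}) gives
\[
3\psi=3\psi_*-\big[a^{-3}\partial_t(a^3b)+a^{-1}q\sin\chi\big]m_1.
\]
For a large constant $q$ we can choose $\chi$ so that the bracket vanishes.

\subsection{The allowed histories}

Call a history \emph{locally realizable} if there is an open dense set
$I'\subset I$ such that every point of $I'\times\Sigma_k$ has a neighbourhood on
which some tetrad of the metric solves (\ref{FE}).

Condition (\ref{LC}) is closed, so a locally realizable history satisfies it on
all of $I$. Conversely, suppose that (\ref{LC}) holds. Let $I'$ be the union of
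$\{W>0\}$ and the interiors of the three closed sets $\{W=0\}$, $\{W=-k/a^2\}$
and $\{B=0\}$. Its complement lies in their boundaries, so $I'$ is dense.
Constructions (iii)--(v) apply on $I'$. We have proved the following.

\begin{theorem}\label{local}
A history is locally realizable if and only if, at each time, $W\geq0$ or
$W=-k/a^2$ or $B=0$.
\end{theorem}

By (\ref{ids}), $Z=0$ means that $a^6W$ is constant. Combining (\ref{GC}) with
(i), (ii) and (vi) gives the result for complete slices.

\begin{theorem}\label{global}
Consider solutions defined on all of $I\times\Sigma_k$.
\begin{enumerate}
\item[(a)] Let $k=0$ or $1$ and $B\neq0$ on $I$. A solution exists if and only
if, for some constant $J$,
\begin{equation}
3(1-\gamma)H^2+\frac{3k}{a^2}=\rho+\Lambda-\frac{3\gamma J^2}{a^6}.\label{Fr}
\end{equation}
\item[(b)] Let $k=-1$ and $B\neq0$ on $I$. A solution exists only if
$a^2Z^2\leq4W$. One exists if the inequality is strict on $I$, or if
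$a^2Z^2=4W>0$ on $I$.
\item[(c)] Let $k=0$ and $B\equiv0$. A solution exists whenever $I$ is compact.
\end{enumerate}
The existence statements in (a) and (b) hold without the assumption $B\neq0$.
\end{theorem}

For comparison, the real tetrads with full FRW symmetry \cite{Hoh} give only
$J=0$ in (a) and only $W=1/a^2$ in (b).

\section{FRW solutions of the model $\mathcal L=e\tau^2$}\label{s4}

We begin with the diagonal tetrad $\mathrm{diag}(1,a,a,a)$. Its torsion has
frame components $T_{(i)(0)(j)}=H\delta_{ij}$, so
\begin{equation}
T^{abc}T_{abc}=-6H^2,\qquad T^{abc}T_{bac}=-3H^2,\qquad T^aT_a=-9H^2,
\qquad\tau=0.
\end{equation}
This had to happen, since the tetrad is a conformal rescaling of the Minkowski
tetrad. It corrects the value $\tau=H^2(3-\frac92a^6)$ of Ref.~\cite{MM}, where
the frame components appear as $a^2\dot a$. The function $H(z)$ obtained there
is therefore a choice of conformal gauge.

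When $\tau\neq0$, the scale factor in the gauge of constant $\tau$ has an
invariant meaning. From (\ref{dict}) and (\ref{defs}),
\begin{equation}
W=-\frac\tau{12}-\frac k{a^2},\qquad B=\dot H-\frac k{a^2},\qquad
Z=-\frac\tau4-\frac{2k}{a^2}.
\end{equation}
The alternative $W=-k/a^2$ is excluded. The condition $B\equiv0$ means that
$H^2+k/a^2$ is constant, so that spacetime has constant curvature.

For $k=0,1$, $Z$ cannot vanish on an interval, so complete slices force
$B\equiv0$. For $k=-1$ put $S=a^2W=1-\tau a^2/12$. Then $a^2Z=3S-1$, and
$a^2Z^2\leq4W$ is equivalent to $(9S-1)(S-1)\leq0$. Theorems~\ref{local}
and~\ref{global} now give the following.

\begin{theorem}\label{pure}
Consider the vacuum equations of $\mathcal L=e\tau^2$ in the gauge where $\tau$
is a nonzero constant.
\begin{enumerate}
\item[(a)] An FRW metric is locally realizable if and only if, at each time,
$\tau a^2\leq-12k$ or $\dot H=k/a^2$.
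\item[(b)] A solution with complete flat or closed slices has the de Sitter
metric.
\item[(c)] Every open FRW metric with $0<\tau a^2<32/3$ is realized by a
spatially homogeneous solution with complete slices. Conversely, a solution with
complete open slices obeys $0<\tau a^2\leq32/3$ whenever $\dot H\neq-1/a^2$.
\end{enumerate}
\end{theorem}

We apply this to the $\Lambda$CDM history
\begin{equation}
H^2=H_0^2\Big[\Omega_m\Big(\frac{a_0}a\Big)^3+\Omega_\Lambda\Big]-\frac k{a^2},
\qquad\Omega_m,\Omega_\Lambda>0.\label{lcdm}
\end{equation}
Here $\Omega_m$ and $\Omega_\Lambda$ are parameters of the metric, and no matter
is present.

For $k=0$, take any constant $w>0$ and $\tau=-12w^2$. Use (\ref{tet}),
(\ref{helix}) and (\ref{flat}) with a constant basis $(u,n,m,l)$ and $q=c=3wa$.
This is an exact vacuum solution for all times, on the slab
\begin{equation}
a|x|<\sqrt{\frac2{3|\tau|}}\,.
\end{equation}
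Since $H\geq H_0\sqrt{\Omega_\Lambda}$, the event horizon of the comoving
observer at the origin has physical radius
\[
a\int_a^\infty\frac{d\tilde a}{\tilde a^2H}\leq\frac1{H_0\sqrt{\Omega_\Lambda}}.
\]
For $|\tau|<\frac23\Omega_\Lambda H_0^2$, the slab therefore contains every
event that this observer can ever see. By part (b), no tetrad extends the
solution to complete flat slices.

For $k=-1$, fix any $a_*$ and choose $0<\tau\leq32/(3a_*^2)$. Use (\ref{ode})
and (\ref{open}) with
\begin{equation}
w=\frac{\sqrt S}a,\qquad\zeta=-\frac1{a\sqrt S},\qquad
\cos\xi=\frac{3S-1}{2\sqrt S},\qquad\nu=\frac{2\sin\xi}{\sqrt S}.
\end{equation}
This reproduces (\ref{lcdm}) on the whole of space for $0<a<a_*$. The present
curvature parameter $(a_0H_0)^{-2}$ can be arbitrarily small, and $a_*/a_0$ can
be arbitrarily large.

Neither tetrad depends on the special form of (\ref{lcdm}). The model contains
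$\Lambda$CDM exactly, but it does not select it. Moreover, two scale factors
that agree up to some time give tetrads that agree up to that time. The past of
a solution therefore does not determine its invariant metric.

\section{Cosmology of the scalar-torsion model}\label{s5}

Theorems~\ref{local} and~\ref{global} apply to (\ref{L2}) for all $k'\neq6$ and
all $\mu$, with $a$ the scale factor of the invariant metric $\phi^2g_{\mu\nu}$.
In vacuum the case $k'=0$, $\mu\neq0$ is the model of Sec.~\ref{s4}. We now take
$k'\neq0,6$, that is, $\gamma\neq1,0$.

For $k=0$ and dust $\rho=\rho_0/a^3$, Eq.~(\ref{Fr}) becomes an elementary
equation for $v=a^3$:
\begin{equation}
(1-\gamma)\,\dot v^2=3\Lambda v^2+3\rho_0v-9\gamma J^2.\label{v}
\end{equation}
For $0<k'<6$, $\mu>0$ and $J\neq0$ it has the solution
\begin{equation}
a^3=\sqrt{\frac{\rho_0^2}{4\Lambda^2}+\frac{3\gamma J^2}\Lambda}\;
\cosh\Big(\sqrt{\frac{18\Lambda}{k'}}\;t\Big)-\frac{\rho_0}{2\Lambda}.
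\end{equation}
With the tetrad (i), this is a smooth bouncing universe on
$\mathbb R\times\mathbb R^3$. At large $a$ it approaches $\Lambda$CDM with
Newton's constant multiplied by $6/k'$. The constant $J$ measures the rate of a
homogeneous boost of the tetrad. Spatially constant vector modes of the
linearized theory are discussed in Refs.~\cite{TBB,Gol}.

Reference~\cite{MM} considered $k=0$ and $\rho=\mu=0$. On complete slices this
case can now be settled. Where $\dot H\neq0$, Eq.~(\ref{v}) gives
$a\propto|t-t_s|^{1/3}$, which is possible exactly when $k'<0$ or $k'>6$. Along
this solution $\dot H$ cannot reach zero in finite time. The only other
possibility is thus de Sitter space, which occurs with any Hubble constant on
compact time intervals, by Theorem~\ref{global}(c).

We turn to the initial value problem. Let $k=0$ or $-1$, and let the fluid be
barotropic, so that $\rho=\rho(a)$. Start from a solution of
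\begin{equation}
3(1-\gamma)\Big(H^2+\frac k{a^2}\Big)=\rho+\Lambda\label{std}
\end{equation}
with $H>0$ on a compact interval $I$, and fix an interior time $t_0$. This
history has $W=w^2$ with $w=\sqrt{-k}/a$. Change the function $w(a)$ smoothly
and slightly for $a>a(t_0)$, and solve
\begin{equation}
(1-\gamma)H^2=\frac{\rho(a)+\Lambda}3-\frac k{a^2}-\gamma\,w(a)^2\label{mod}
\end{equation}
with the same value of $a(t_0)$. For a small change, the solution exists on $I$
and has $H>0$. It satisfies (\ref{wz}) with
\begin{equation}
\zeta=a\frac{dw}{da},\qquad c=\frac1a\frac{d(a^3w)}{da}.
\end{equation}
Different functions $w(a)^2$ give different functions $H(a)$.

For $k=-1$, choose any small smooth $\xi(a)$ that vanishes for $a\leq a(t_0)$,
and define $w$ by $d(a^3w)/da=2a\cos\xi$. Then $c=2\cos\xi$ and (ii) applies. If
we use the same initial basis in (\ref{ode}), all these tetrads coincide for
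$t\leq t_0$.

For $k=0$, fix a later interior time $t_1$ and let $w$ vanish for
$a\leq a(t_1)$. While $c=0$, the choice $\theta=\chi=\vartheta=0$ solves
(\ref{three}) for every $q(t)$. Take $q$ smooth, with $q=0$ for $t\leq t_0$ and
$q=1$ for $t\geq t_1$, and use (\ref{flat}) for $t\geq t_1$. With a suitable
initial basis, the tetrad is diagonal for $t\leq t_0$. It is smooth where
$c^2x^2(1+c^2)<1$. Scaling $w$ down makes $c$ uniformly small, so this region
can include any prescribed slab. We have proved the following.

\begin{theorem}\label{nonunique}
Let $k'\neq0,6$. Take an expanding barotropic solution of (\ref{std}) on a
compact interval $I$, and an interior time $t_0$.
\begin{enumerate}
\item[(a)] For $k=-1$ there is an infinite-dimensional family of smooth,
spatially homogeneous solutions on $I\times\mathbb H^3$. They have the given
history and identical fields for $t\leq t_0$, and different Hubble parameters
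afterwards.
\item[(b)] For $k=0$ and every $L$, there is an infinite-dimensional family of
smooth solutions on $I\times\{|x|<L\}$. They equal the given diagonal solution
for $t\leq t_0$, and have FRW metrics with different Hubble parameters
afterwards.
\end{enumerate}
\end{theorem}

By part (a), data on a complete Cauchy surface need not determine the metric. In
part (b), $L$ is arbitrary while $I$ is fixed. So data in a bounded region of
the standard flat background, however large, do not determine the expansion at
its centre. Additional boundary conditions at spatial infinity may select one
solution, and the theorem does not exclude this.

\section{Summary}\label{s6}

Both conformally invariant models reduce to Eq.~(\ref{FE}), a first order system
for the four frame components of the torsion vector. This made it possible to
classify FRW histories without an ansatz for the tetrad. The pure tetrad model
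has exact $\Lambda$CDM vacuum solutions, and Theorem~\ref{pure} limits how far
they can extend. The scalar-torsion model obeys (\ref{Fr}) on complete flat and
closed slices, apart from a branch that follows GR with a free cosmological
constant. In both models the evolution of the invariant metric can fail to be
unique.

We have not decided existence on complete curved slices when $B\equiv0$, nor in
the borderline cases of Theorem~\ref{global}(b) that are not listed there.
Static metrics, general tetrads with $\tau=0$ or $\phi=0$, and stability are
outside our analysis.

Finally, there is a link with massive gravity. Introducing four auxiliary fields
$\Phi^a$, the Lagrangian (\ref{L3}) is equivalent to
\[
e\,\big[R-2\Lambda+4\gamma\,e_a{}^\mu\partial_\mu\Phi^a
+6\gamma\,\Phi^a\Phi_a\big],
\]
whose $\Phi$ equation is $\Phi=\psi$. On solutions $M_{\mu\nu}$ is symmetric, so
it is a square root of $g^{-1}f$, where
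$f_{\mu\nu}=\partial_\mu\Phi\cdot\partial_\nu\Phi$. This is the form of the
generalized massive gravity studied in Ref.~\cite{dRFT}. Our solutions with an
arbitrary function of time have $f$ of rank at most one. Whether evolution is
unique when $f$ is nondegenerate remains to be studied.

\end{document}
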